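# The last Hutchinson–Lai inequality is false: sharp bounds between Kendall's τ, Spearman's ρ and Chatterjee's ξ

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 Hutchinson and Lai conjectured three inequalities between Kendall's τ and Spearman's ρ for stochastically increasing pairs. Two were later refuted. We refute the remaining one, $\rho\le 2\tau-\tau^2$. We then prove that if one variable is stochastically increasing in the other, then
$$\rho\le\min\{\kappa\tau,\ 1-\tfrac9{10}(1-\tau)^2\},$$
where $\kappa=\frac34(1+s^2)=1.8294\ldots$ and $s\tanh s=1$. Both constants are optimal under this hypothesis. By a duality, these bounds are equivalent to sharp inequalities between τ and Chatterjee's ξ that hold for all copulas.

## 1. Introduction

Let $(X,Y)$ have uniform marginals on $[0,1]$ and copula $C$, and let $(X',Y')$ be an independent copy. Write $h(x,y)=P(Y\le y\mid X=x)$, which equals $\partial_1C(x,y)$ almost everywhere. Unmarked integrals are over $[0,1]$. The three coefficients are
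$$\tau=E\operatorname{sgn}\big((X-X')(Y-Y')\big),\qquad \rho=12\operatorname{Cov}(X,Y)=1-6E(X-Y)^2,$$
$$\xi=6\iint (h-y)^2\,dx\,dy=1-6\iint h(1-h)\,dx\,dy .$$
The last is Chatterjee's rank correlation [6, 7]. We write $\Pi(x,y)=xy$ and $M(x,y)=\min(x,y)$.

The copula is *stochastically increasing* (SI) if $h$ has a version that is nonincreasing in $x$. It is *two-sided SI* if its transpose is also SI.

### Previous results

Hutchinson and Lai [9] conjectured that every two-sided SI copula satisfies
$$-1+\sqrt{1+3\tau}\ \le\ \rho\ \le\ \min\{\tfrac32\tau,\ 1-(1-\tau)^2\}.$$
A counterexample to $\rho\le\frac32\tau$ appears in Nelsen [13]. Munroe, Ransford and Genest [12] disproved the lower bound. See [11] for this history and for the extreme-value case. To my knowledge, the third inequality, $\rho\le 1-(1-\tau)^2=2\tau-\tau^2$, has remained undecided.

For SI copulas, Capéraà and Genest [5] proved $\rho\ge\tau$. The best upper bounds I know of come from larger classes:
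$$\rho\le\min\{3\tau,\ 1-\tfrac12(1-\tau)^2\}.$$
The first holds under positive quadrant dependence [13, §5.2]. The second is due to Durbin and Stuart [8]. Schreyer, Paulin and Trutschnig [16] refined it to the exact bound over all copulas, a class in which the constant $\frac12$ cannot be improved.

The exact $(\xi,\rho)$-region was found by Ansari and Rockel [1], and the region of ξ and Blomqvist's β in [14]. Rockel [15] proved $\xi\le\tau$ for SI copulas. I know of no sharp lower bound for ξ in terms of τ over all copulas. Combining [1], [5] and rearrangement gives a lower bound asymptotic to $\frac12\tau^2$ as $\tau\to0$, and only $1-\xi=O(\sqrt{1-\tau})$ as $\tau\to1$.

### New results

**Theorem 1.** There is a symmetric, absolutely continuous, two-sided SI copula with
$$\tau=\frac{59}{128},\qquad \rho=2\tau-\tau^2+\frac1{2048}.$$
There are also two-sided SI copulas with $\rho>2\tau-\tau^2$ and τ arbitrarily close to 1.

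Thus all three Hutchinson–Lai inequalities are false. To state the replacements for the upper bounds, let $s=1.19967\ldots$ be the positive solution of $s\tanh s=1$, and put
$$\kappa=\frac{3(1+s^2)}4=1.82942\ldots,\qquad t_0=\frac{s^2-1}{4s^2}=0.07629\ldots$$

**Theorem 2.** Every SI copula satisfies
$$\rho\le\min\{\kappa\tau,\ 1-\tfrac9{10}(1-\tau)^2\},$$
and neither constant can be improved. For $0\le t\le t_0$, the values of ρ on SI copulas with $\tau=t$ form exactly the interval $[t,\kappa t]$. If $\tau>t_0$, then $\rho<\kappa\tau$.

For $t\in[0,1]$ define
$$\Xi(t)=\inf\{\xi(C):C\text{ a copula},\ \tau(C)=t\},\qquad L(t)=\max\{\tfrac9{10}t^2,\ 1-\kappa(1-t)\}.$$

**Theorem 3.** Every copula satisfies $\xi\ge L(|\tau|)$. Moreover:

(a) For each $x$ with $1-\kappa t_0=0.8604\ldots\le x\le1$, the values of τ on copulas with $\xi=x$ form exactly the interval $|\tau|\le1-(1-x)/\kappa$. For smaller $x$ the endpoints of this interval are not attained.

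(b) $\Xi(t)/t^2\to\frac9{10}$ as $t\downarrow0$.

(c) $L(t)\le\Xi(t)<L(t)+0.05$ for all $t\in[0,1]$.

Two questions remain open. Theorem 2 applies to two-sided SI copulas, but I do not determine the best constants in that subclass. I also do not determine $\Xi(t)$ exactly for $0<t<1-t_0$.

### Method

Our arguments have parallels with the mass-shifting method that Kokol Bukovšek and Stopar [10] introduced for ρ and Spearman's footrule. (That region was completed in [2]; see also [3].) They shift mass in a doubly symmetric way and track the defect in the desired inequality. A shift changes the two coefficients by different powers of the distance moved, so its effect changes sign at a threshold distance. For their opposite bound they apply Jensen's inequality to singular extremal copulas.

Our counterexample is a doubly symmetric shift of mass away from an equality case. In Section 3 we write $1-\tau$ and $1-\xi$ as the total mass and the first moment of the same family of exchanges, which again produces a threshold. The main new step, in Section 4, bounds each exchange by two shorter ones, with weights chosen so that all terms cancel. Section 5 uses Jensen's inequality and singular copulas for the quadratic bound.

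## 2. Proof of Theorem 1

The ordinal sum of two equal copies of Π has $\tau=\frac12$ and $\rho=\frac34$, so it gives equality in $\rho\le2\tau-\tau^2$. We keep two blocks of constant density and shift some mass off them, symmetrically about both diagonals. Let
$$A=(a_{ij})=\begin{pmatrix}12&6&2&0&0\\6&3&0&1&0\\2&0&0&0&2\\0&1&0&3&6\\0&0&2&6&12\end{pmatrix}.$$
Its row and column sums are $20,10,4,10,20$, with total 64. Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_5$ whose lengths are these sums divided by 64. Spread mass $a_{ij}/64$ uniformly over $I_i\times I_j$. This defines a symmetric, absolutely continuous copula $C$.

**Stochastic monotonicity.** For $x\in I_i$, the function $h(x,\cdot)$ is continuous and linear on each $I_j$. Its values at the right endpoints of $I_1,\dots,I_5$ form row $i$ of
$$\frac1{10}\begin{pmatrix}6&9&10&10&10\\6&9&9&10&10\\5&5&5&5&10\\0&1&1&4&10\\0&0&1&4&10\end{pmatrix}.$$
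Every column is nonincreasing, so $C$ is SI. By symmetry it is two-sided SI.

**Spearman's ρ.** The midpoints of the intervals, minus $\frac12$, are $\frac1{64}(-22,-7,0,7,22)$. Within a cell, $X$ and $Y$ are independent. Hence
$$\rho=\frac{24}{64^3}\big(12\cdot22^2+12\cdot22\cdot7+3\cdot7^2-7^2\big)=\frac{11631}{16384}.$$

**Kendall's τ.** Pairs of cells in a common row or column contribute zero. Listing the nonzero terms row by row,
$$\sum_{i,j}a_{ij}\sum_{k>i,\,l>j}a_{kl}=432+192+60+192+93+20+60+20+36=1105,$$
$$\sum_{i,j}a_{ij}\sum_{k>i,\,l<j}a_{kl}=48+24+6+5+24+6+48=161.$$
So $\tau=2(1105-161)/64^2=59/128$, and
$$2\tau-\tau^2=\frac{11623}{16384}=\rho-\frac1{2048}.$$

The ordinal sum of $n$ equal copies of $C$ is again two-sided SI. It divides $1-\tau$ by $n$ and $1-\rho$ by $n^2$, so the inequality $1-\rho<(1-\tau)^2$ persists. ∎

## 3. Duality and exchanges

Let $X,U$ be independent and uniform on $(0,1)$. Call a Borel function $f:(0,1)^2\to[0,1]$ *admissible* if it is nondecreasing in each variable and $Y=f(X,U)$ is uniform.

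For admissible $f$, let $C$ be the copula of $(X,Y)$ and $C^*$ the copula of $(U,Y)$. Both are SI. Every SI copula arises as such a $C$: take the conditional quantile function $f(x,u)=\min\{y:h(x,y)\ge u\}$. Interchanging the arguments of $f$ interchanges $C$ and $C^*$.

For $0<u<v<1$ define
$$D(u,v)=\{(x',x):\ 0<x'<x<1,\ f(x',v)>f(x,u)\},$$
and let $d(u,v)\in[0,\frac12]$ be its area. This is the mass of pairs, at levels $u$ and $v$, whose order is exchanged relative to the comonotone case $f(x,u)=x$.

**Lemma 4.** For every admissible $f$,
$$\tau(C^*)=1-\tau(C)=4\iint_{u<v}d(u,v)\,du\,dv,\tag{1}$$
$$\rho(C^*)=1-\xi(C)=12\iint_{u<v}(v-u)\,d(u,v)\,du\,dv.\tag{2}$$

*Proof.* Take an independent copy $(X',U',Y')$. Let $\sigma_X,\sigma_U,\sigma_Y$ be the signs of $X-X'$, $U-U'$, $Y-Y'$. Almost surely none of them is zero.

If $\sigma_X=\sigma_U$, monotonicity gives $\sigma_Y=\sigma_X$. Therefore
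$$\tau(C)+\tau(C^*)=E[(\sigma_X+\sigma_U)\sigma_Y]=E|\sigma_X+\sigma_U|=1.$$

Let $B=\{\sigma_Y\ne\sigma_X\}$. On $B$ we have $\sigma_Y=\sigma_U=-\sigma_X$. Thus, when $U<U'$, the event $B$ says exactly that $(X',X)\in D(U,U')$. Since $1-\tau(C)=2P(B)$, this proves (1).

For independent $Z,Z'$ with distribution function $H$, one has $E|Z-Z'|=2\int H(1-H)$. Applying this conditionally on $X$ gives
$$\begin{aligned}1-\xi(C)&=3E|f(X,U)-f(X,U')|\\&=3E\big[(f(X,U)-f(X,U'))\sigma_U\big]=6E[Y(2U-1)]=\rho(C^*).\end{aligned}$$

Finally, $E[(U-U')\sigma_Y]=2E[U(2Y-1)]=\rho(C^*)/3$, while $E[(U-U')\sigma_X]=0$. Hence
$$\rho(C^*)=3E[(U-U')(\sigma_Y-\sigma_X)]=6E\big[|U-U'|\mathbf 1_B\big],$$
which proves (2). ∎

In particular, Rockel's inequality $\xi\le\tau$ for $C$ is the Capéraà–Genest inequality $\tau\le\rho$ for $C^*$.

To pass from SI copulas to all copulas we use the following known fact ([4, Proposition 3.17]; see also [1, §2]). For every copula $C$ there is an SI copula $C^\uparrow\ge C$ with $\xi(C^\uparrow)=\xi(C)$. It is obtained by rearranging each $h(\cdot,y)$ in decreasing order. Since τ is monotone in the pointwise order,
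$$\xi(C^\uparrow)=\xi(C),\qquad \tau(C^\uparrow)\ge\tau(C).\tag{3}$$

**Corollary 5.** For $0\le t\le1$,
$$\sup\{\rho(C):C\text{ is SI},\ \tau(C)=1-t\}=1-\Xi(t).$$

*Proof.* Suppose $\tau(C)=t$. For $0\le a\le1$, the SI copula $aC^\uparrow+(1-a)\Pi$ has $\xi=a^2\xi(C)$. By (3) and continuity, it has $\tau=t$ for some $a$. So the infimum defining $\Xi(t)$ may be restricted to SI copulas. Now apply Lemma 4. ∎

## 4. The linear bound

**Proposition 6.** Every SI copula satisfies $1-\xi\le\kappa(1-\tau)$. An SI copula with equality and $1-\tau=t$ exists if and only if $0\le t\le t_0$.

Put $c=\kappa/3=(1+s^2)/4$. By Lemma 4,
$$1-\xi-\kappa(1-\tau)=12J,\qquad J:=\iint_{u<v}(v-u-c)\,d(u,v)\,du\,dv.\tag{4}$$
Exchanges over a distance greater than $c$ increase $J$, and shorter ones decrease it. The next lemma shows that long exchanges force shorter ones.

**Lemma 7.** For $u<w<v$ and $0<\theta<1$,
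$$d(u,v)\le\frac{d(u,w)}{\theta}+\frac{d(w,v)}{1-\theta}.\tag{5}$$

*Proof.* Let $(x',x)\in D(u,v)$ and put $z=\theta x'+(1-\theta)x$. Since $f(x',v)>f(x,u)$, either $f(z,w)>f(x,u)$ or $f(x',v)>f(z,w)$. That is, $(z,x)\in D(u,w)$ or $(x',z)\in D(w,v)$. The linear maps $(x',x)\mapsto(z,x)$ and $(x',x)\mapsto(x',z)$ have determinants $\theta$ and $1-\theta$. Taking areas gives (5). ∎

The weights θ will come from the following function.

**Lemma 8.** There is a smooth bijection $\phi:[0,1]\to[0,1]$ with $\phi'>0$ such that
$$\int_0^1(|u-v|-c)\big(\phi(v)-\phi(u)\big)\,dv=0\qquad\text{for all }u\in[0,1],\tag{6}$$
and $2\operatorname{Var}\phi(U)=t_0$.

*Proof.* Note that $s>1$. On $[-1,1]$ let
$$\alpha(z)=\operatorname{artanh}(z/s),\qquad G(z)=z\alpha(z),\qquad g(z)=G'(z)=\alpha(z)+\frac{sz}{s^2-z^2}.$$
The equation $s\tanh s=1$ says that $\alpha(1)=s$. So $G$ is even with $G(\pm1)=s$, and $g$ is odd with $g(1)=s^3/(s^2-1)$. Also $g'(z)=2s^3/(s^2-z^2)^2>0$.

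Differentiation shows that $2\int_0^zG=(z^2-s^2)\alpha(z)+sz$. Integration by parts then gives
$$\int_{-1}^1|z-z'|\,g(z')\,dz'=-2sz+2\int_0^zG=(z^2-s^2)\,g(z).$$
Moreover,
$$\int_{-1}^1g=0,\qquad\int_{-1}^1(|z-z'|-2c)\,dz'=1+z^2-4c=z^2-s^2.$$
Together these give
$$\int_{-1}^1(|z-z'|-2c)\big(g(z')-g(z)\big)\,dz'=0.$$
Hence $\phi(u)=\frac12+\frac{g(2u-1)}{2g(1)}$ satisfies (6).

For the variance, use
$$g^2=(z\alpha^2)'+\frac{s^2z^2}{(s^2-z^2)^2}=\Big(z\alpha^2+\frac{s^2z}{2(s^2-z^2)}-\frac{s\alpha}2\Big)'.$$
This gives $\int_0^1g^2=s^4/(2(s^2-1))$, and so
$$2\operatorname{Var}\phi(U)=\frac{\int_0^1g^2}{2g(1)^2}=\frac{s^2-1}{4s^2}=t_0.\qquad∎$$

*Proof of Proposition 6.*

**Step 1: the inequality.** For $u<v$ put
$$e(u,v)=\frac{d(u,v)}{\phi(v)-\phi(u)}.$$
Lemma 7 with $\theta=\frac{\phi(w)-\phi(u)}{\phi(v)-\phi(u)}$ gives
$$e(u,v)\le e(u,w)+e(w,v)\qquad(u<w<v).\tag{7}$$

For arbitrary $u,v,w\in[0,1]$ define
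$$F(u,v)=(|u-v|-c)\big(\phi(v)-\phi(u)\big),\qquad r(u,w,v)=F(u,v)-F(u,w)-F(w,v).$$
Since $F$ is antisymmetric, $r$ changes sign whenever two of its arguments are interchanged. By (6),
$$\int_0^1r(u,w,v)\,dw=F(u,v).$$
For $u<w<v$ the terms containing $c$ cancel, leaving
$$r(u,w,v)=(v-w)\big(\phi(w)-\phi(u)\big)+(w-u)\big(\phi(v)-\phi(w)\big)>0.\tag{8}$$

We can therefore write
$$J=\iint_{u<v}F(u,v)\,e(u,v)\,du\,dv=\iint_{u<v}\int_0^1r(u,w,v)\,e(u,v)\,dw\,du\,dv.$$
The last integrand is bounded. Indeed, $r$ is Lipschitz and vanishes when $u=v$, while $e(u,v)=O(1/(v-u))$.

Split the inner integral into the ranges $u<w<v$, $w>v$ and $w<u$. In each range, rename the three variables in increasing order. The antisymmetry of $r$ gives
$$J=\iiint_{u<w<v}r(u,w,v)\,\big[e(u,v)-e(u,w)-e(w,v)\big]\,du\,dw\,dv.\tag{9}$$
By (7) and (8), $J\le0$. By (4), this is the required inequality.

**Step 2: the equality case.** We claim that $J=0$ if and only if, for some $\lambda\in[0,1]$,
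$$d(u,v)=\tfrac\lambda2\big(\phi(v)-\phi(u)\big)^2\quad\text{almost everywhere.}\tag{10}$$
If (10) holds, the bracket in (9) vanishes almost everywhere, so $J=0$.

Conversely, suppose $J=0$. Then (7) is an equality for almost every triple. For such a triple, the chosen θ minimizes the right side of (5). Differentiating in θ gives
$$\frac{d(u,w)}{\theta^2}=\frac{d(w,v)}{(1-\theta)^2},$$
and equality in (5) shows that this common value is $d(u,v)$.

Hence the function $\Lambda(u,v)=2d(u,v)/(\phi(v)-\phi(u))^2$, extended symmetrically, takes the same value on the three pairs of almost every triple. It follows that $\Lambda(u,v)=\Lambda(v,u')=\Lambda(u',v')$ for almost every quadruple. So Λ is almost everywhere equal to a constant $\lambda\ge0$. Since $d\le\frac12$, taking $(u,v)$ near $(0,1)$ gives $\lambda\le1$. This proves the claim.

Under (10), formula (1) gives
$$1-\tau=2\lambda\operatorname{Var}\phi(U)=\lambda t_0.$$
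So equality requires $1-\tau\le t_0$.

**Step 3: extremal copulas.** For $0\le\ell\le1$ define
$$Z(x,u)=x+\mathbf 1\{x\ge\ell(1-\phi(u))\}.$$
This function is nondecreasing in both variables. The distribution function $H$ of $Z(X,U)$ is continuous, and it is strictly increasing on the range $(0,\ell)\cup(1,2)$ of $Z$. So $f=H\circ Z$ is admissible, and
$$D(u,v)=\{(x',x):\ \ell(1-\phi(v))\le x'<x<\ell(1-\phi(u))\}.$$
This is a triangle of area $\frac{\ell^2}2(\phi(v)-\phi(u))^2$. Thus (10) holds with $\lambda=\ell^2$, and every value $1-\tau\in[0,t_0]$ occurs with equality. ∎

## 5. The quadratic bound

**Proposition 9.** Every copula satisfies $\xi\ge\frac9{10}\tau^2$.

*Proof.* Let $k(x,y)=P(X\le x\mid Y=y)$, which equals $\partial_2C(x,y)$ almost everywhere. We use the standard formula $\tau=1-4\iint hk$, valid for all copulas [13, §5.1]. Integration by parts gives
$$\iint xh=\frac12-\iint C=\iint yk.$$
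Consequently,
$$\iint(h-y)(k+x)\,dx\,dy=\iint hk-\frac14=-\frac\tau4.\tag{11}$$

Define
$$\psi(x,x')=\mathbf 1\{x'\le x\}+x+x'-\tfrac32,\qquad q(x,y)=E[\psi(x,X)\mid Y=y].$$
The function $q$ differs from $k+x$ by a function of $y$ alone. Since $\int(h(x,y)-y)\,dx=0$, we may replace $k+x$ by $q$ in (11).

Off the diagonal, $\psi=\frac12\operatorname{sgn}(x-x')+(x+x'-1)$. The first summand is antisymmetric and the second is symmetric, so they are orthogonal. By Jensen's inequality,
$$\iint q^2\le\iint\psi^2=\frac14+\frac16=\frac5{12}.$$
The Cauchy–Schwarz inequality now gives $\frac{\tau^2}{16}\le\frac\xi6\cdot\frac5{12}$, which is the assertion. ∎

The Jensen step is an equality when $X$ is a function of $Y$. The next family has this property.

**Lemma 10.** For every integer $n\ge2$ and $0\le\beta\le2/n$ there is an SI copula with
$$\tau=\frac1n+\frac{2(n-1)}{3n}\beta,\qquad \xi=\frac1{n^2}+\frac{n-1}{n^2}\beta+\frac{n-1}{2n}\beta^2-\frac{\beta^3}{20}.\tag{12}$$

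*Proof.* Put $z(x)=\frac12-x$ and $b_j(x)=\frac jn+\beta z(x)$ for $1\le j\le n-1$. These lines cut the unit square into $n$ strips, each of area $1/n$. The $j$-th strip has width
$$l_j(x)=\tfrac1n+\varepsilon_j\beta z(x),$$
where $\varepsilon_1=1$, $\varepsilon_n=-1$, and $\varepsilon_j=0$ otherwise.

Let $Z(x,u)=x+\#\{j:u>b_j(x)\}$, and let $H$ be the distribution function of $Z(X,U)$. Then $H$ is continuous and $f=H\circ Z$ is admissible. Given $X=x$, the variable $Y=f(X,U)$ takes the value
$$T_j(x)=\frac{j-1+x}n+\varepsilon_jm(x),\qquad m(x)=\frac\beta2x(1-x),$$
with probability $l_j(x)$.

Two points in the same strip are concordant. Two points in different strips are discordant exactly when the one in the lower strip has the larger $x$. Over the triangle $x'<x$, the integrals of $z(x)$, $z(x')$ and $z(x)z(x')$ are $-\frac1{12}$, $\frac1{12}$ and $0$. Hence
$$1-\tau=4\sum_{i<j}\iint_{x'<x}l_i(x)\,l_j(x')=4\sum_{i<j}\Big(\frac1{2n^2}-\frac{\beta(\varepsilon_i-\varepsilon_j)}{12n}\Big).$$
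Since $\sum_{i<j}(\varepsilon_i-\varepsilon_j)=2(n-1)$, the formula for τ follows.

Next, $h(x,y)=b_j(x)$ for $T_j(x)\le y<T_{j+1}(x)$, and $h\in\{0,1\}$ elsewhere. So
$$1-\xi=6\sum_{j=1}^{n-1}\int b_j(1-b_j)\Big(\frac1n+(\varepsilon_{j+1}-\varepsilon_j)m\Big)dx.$$
Terms odd in $z$ integrate to zero. We have $\int z^2=\frac1{12}$, $\int m=\frac\beta{12}$, $\int mz^2=\frac\beta{240}$ and $\sum_j\frac jn(1-\frac jn)=\frac{n^2-1}{6n}$. Therefore
$$1-\xi=\frac{n^2-1}{n^2}-\frac{n-1}{2n}\beta^2-12\Big(\frac{n-1}{n^2}\cdot\frac\beta{12}-\frac{\beta^3}{240}\Big),$$
which is the formula for ξ. ∎

## 6. Proofs of Theorems 2 and 3

We use one more elementary operation, called *shrinking*. Form the ordinal sum of an SI copula on $[0,\ell]$ with $M$ on $[\ell,1]$. The result is SI. Both the discordance probability and $\iint h(1-h)$ are multiplied by $\ell^2$, and hence so are $1-\tau$ and $1-\xi$.

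### Proof of Theorem 3

Replacing $X$ by $1-X$ preserves ξ and negates τ, so we may assume $\tau\ge0$. The quadratic bound is Proposition 9. By (3) and Proposition 6,
$$1-\xi(C)=1-\xi(C^\uparrow)\le\kappa\big(1-\tau(C^\uparrow)\big)\le\kappa\big(1-\tau(C)\big).\tag{13}$$
This proves $\xi\ge L(|\tau|)$.

**(a)** Equality throughout (13) forces $1-\xi\le\kappa t_0$, by Proposition 6.

Conversely, let $x\ge1-\kappa t_0$. Proposition 6 provides $(X,Y)$ with $\xi=x$ and $\tau=1-(1-x)/\kappa$. For $a\in[0,1]$, put $X_a=a-X$ if $X<a$, and $X_a=X$ otherwise. This is a measure-preserving bijection up to null sets, so $\xi(X_a,Y)=x$. By dominated convergence, $\tau(X_a,Y)$ is continuous in $a$. It runs from $\tau(X,Y)$ to $-\tau(X,Y)$, so every intermediate value occurs.

**(b)** For small $t>0$ take
$$n=\Big\lceil\frac5{3t}\Big\rceil,\qquad\beta=\frac{3(nt-1)}{2(n-1)}.$$
As $t\downarrow0$, we have $nt\to\frac53$ and $n\beta\to1$, so Lemma 10 applies. It gives $\tau=t$ and $n^2\xi\to\frac52$. Thus $\xi/t^2\to\frac9{10}$, matching Proposition 9.

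**(c)** From (12),
$$\tau^2-\xi=\frac{(n-1)\beta}{18n^2}\big(6-(n+8)\beta\big)+\frac{\beta^3}{20}.$$

For $n\ge3$, let β range over $[0,\frac3{2(n-1)^2}]$. Then $\beta\le2/n$ and $(n+8)\beta\le6$, so $\xi\le\tau^2$. Meanwhile τ covers $[\frac1n,\frac1{n-1}]$.

For $n=2$, let β range over $[0,\frac34]$. Then $\tau^2-\xi=\beta(15-25\beta+9\beta^2)/180\ge0$, and τ covers $[\frac12,\frac34]$.

Together with Π, these examples give $\Xi(t)\le t^2$ on $[0,\frac34]$. Shrinking the example with $\tau=\frac34$ gives $\Xi(t)\le1-\frac74(1-t)$ on $[\frac34,1]$. Hence
$$\Xi(t)-L(t)\le\begin{cases}t^2/10\le0.049,&0\le t\le0.7,\\ (1-t)(\kappa-1-t)<0.04,&0.7\le t\le0.75,\\ (\kappa-\frac74)(1-t)<0.02,&0.75\le t\le1.\end{cases}\qquad∎$$

### Proof of Theorem 2

Let $C$ be SI. Lemma 4, with the arguments of $f$ interchanged, gives $\tau(C^*)=1-\tau(C)$ and $\xi(C^*)=1-\rho(C)$. Applying Propositions 6 and 9 to $C^*$ yields
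$$\rho(C)\le\kappa\tau(C),\qquad 1-\rho(C)\ge\tfrac9{10}\big(1-\tau(C)\big)^2.$$
By Proposition 6 and the same duality, equality in the first bound is possible exactly when $\tau\le t_0$. In particular κ is optimal. The constant $\frac9{10}$ is optimal by Corollary 5 and Theorem 3(b).

It remains to fill the interval $[t,\kappa t]$ for $t\le t_0$. Let $C_0$ be an extremal copula from Proposition 6 with $1-\tau(C_0)=t_0$. Put $C_a=(1-a)C_0+a\Pi$ for $0\le a\le1$.

These copulas are SI. Since every SI copula dominates Π, we have $C_a\le C_0$, and so $1-\tau(C_a)\ge t_0$. The ratio
$$\frac{1-\xi(C_a)}{1-\tau(C_a)}$$
is continuous in $a$ and runs from κ to 1. Shrinking preserves this ratio and can reduce $1-\tau$ to $t$.

Thus, for every $\gamma\in[1,\kappa]$, some SI copula has $1-\tau=t$ and $1-\xi=\gamma t$. Its dual has $\tau=t$ and $\rho=\gamma t$. Values $\rho<t$ are impossible by the Capéraà–Genest inequality [5]. ∎

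## References

1. J. Ansari and M. Rockel, *The exact region and an inequality between Chatterjee's and Spearman's rank correlations*, arXiv:2506.15897.
2. J. Ansari and M. Rockel, *The exact Spearman rho-footrule region via optimal transport with applications to finite rankings, mixability, and Chatterjee's rank correlation*, arXiv:2608.20176.
3. J. Ansari, M. Rockel and S. Steinmaßl, *The exact region determined by Spearman's rho and Gini's gamma*, arXiv:2609.19890.
4. J. Ansari and L. Rüschendorf, *Sklar's theorem, copula products, and ordering results in factor models*, Depend. Model. 9 (2021).
5. P. Capéraà and C. Genest, *Spearman's ρ is larger than Kendall's τ for positively dependent random variables*, J. Nonparametr. Stat. 2 (1993), 183–194.
6. S. Chatterjee, *A new coefficient of correlation*, J. Amer. Statist. Assoc. 116 (2021), 2009–2022.
7. H. Dette, K. F. Siburg and P. A. Stoimenov, *A copula-based non-parametric measure of regression dependence*, Scand. J. Stat. 40 (2013), 21–41.
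8. J. Durbin and A. Stuart, *Inversions and rank correlation coefficients*, J. Roy. Statist. Soc. B 13 (1951), 303–309.
9. T. P. Hutchinson and C. D. Lai, *Continuous Bivariate Distributions, Emphasising Applications*, Rumsby Scientific, Adelaide, 1990.
10. D. Kokol Bukovšek and N. Stopar, *On the exact region determined by Spearman's rho and Spearman's footrule*, arXiv:2212.02443.
11. T. Mroz and W. Trutschnig, *A sharp inequality for Kendall's τ and Spearman's ρ of extreme-value copulas*, arXiv:1811.02256.
12. P. Munroe, T. Ransford and C. Genest, *Un contre-exemple à une conjecture de Hutchinson et Lai*, C. R. Math. 348 (2010), 305–310.
13. R. B. Nelsen, *An Introduction to Copulas*, 2nd ed., Springer, 2006.
14. J. I. Orenday Lares and M. Rockel, *The exact region between Chatterjee's ξ and Blomqvist's β*, arXiv:2606.30033.
15. M. Rockel, *Kendall and Spearman bounds for Chatterjee's rank correlation under positive dependence*, arXiv:2606.22074.
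16. M. Schreyer, R. Paulin and W. Trutschnig, *On the exact region determined by Kendall's τ and Spearman's ρ*, J. Roy. Statist. Soc. B 79 (2017), 613–633.
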